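# Subcubic planar multigraphs are strongly 9-edge-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Li, Ruksasakchai, Santana, Wang and Yu proved that every loopless planar multigraph of maximum degree at most 3 has a strong edge-coloring with 9 colors, and asked for a list version. The best known bound for lists was 10. We prove that lists of size 9 suffice, which is optimal. The proof does not use a computer.

## 1. Introduction

All multigraphs are loopless. Two edges *see* each other if they share an end or are joined by an edge. A *strong edge-coloring* gives different colors to edges that see each other, and $\chi'_s(G)$ is the least number of colors needed. The *strong list chromatic index* $\chi'_{s,l}(G)$ is the least $k$ such that a strong edge-coloring can be chosen from any lists of size $k$ on the edges.

The best previous results for subcubic graphs are as follows.

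- Andersen [3] and Horák, Qing and Trotter [5] proved $\chi'_s\le10$.
- Kostochka et al. [7] proved $\chi'_s\le9$ for planar multigraphs. They noted that their proof does not extend to lists and raised the list version as an open problem.
- Dai, Wang, Yang and Yu [4] proved $\chi'_{s,l}\le10$ for planar graphs and posed the problem of lowering this bound by one.
- Lužar, Máčajová, Soták and Švecová [9], and also Tang and Bi [12], proved $\chi'_{s,l}\le10$ without planarity.
- Zhu and Miao [13] proved $\chi'_{s,l}\le9$ when the maximum average degree is less than $14/5$. This covers planar graphs of girth at least 7.

We settle the problem from [4, 7].

**Theorem.** *Every planar multigraph $G$ of maximum degree at most 3 satisfies $\chi'_{s,l}(G)\le9$.*

The bound is sharp, because the nine edges of the triangular prism all see each other. The theorem implies the main theorem of [7], which we do not use. The two parameters can differ on cubic planar graphs, for example on the dodecahedron [9].

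The reductions in [7] add edges and permute colors, and these steps are not available for lists. Instead, we delete a configuration and record the failure to extend a coloring as a polynomial identity satisfied by all colorings of the remainder. A second deletion nearby then refutes the identity.

We use the polynomial method of Alon and Tarsi [1, 2], the coefficient formula of [6, 8, 11], and Hall's theorem. The polynomial method and Hall's theorem were applied to this problem in [4], and coefficients were extracted step by step along a cycle in [9]. As in [7], the proof ends with discharging.

## 2. Null polynomials

Let $G$ be a counterexample with the fewest vertices, and fix lists $L(g)$ of nine real numbers from which it cannot be colored. Then $G$ is connected. A *coloring* means a strong edge-coloring from these lists, and $H$ always denotes an induced subgraph of $G$. Two edges of $H$ see each other in $H$ exactly when they do in $G$.

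Each edge also serves as a variable, and $\Sigma X$ is the sum of the variables in $X$. A homogeneous polynomial $Q$ in the edges of $H$ is **null on $H$** if some polynomial $\tilde Q=Q+(\text{terms of lower degree})$ vanishes on every coloring of $H$. Thus a nonzero constant is null on $G$, but on no proper induced subgraph.

When we delete a nonempty vertex set $Z$ from $H$, we use the following notation.

- $F$ is the set of edges of $H$ meeting $Z$. An edge with just one end in $Z$ is *pendant*, and its other end is its *tip*.
- $S(u)$ is the set of remaining edges at a vertex $u$.
- For $g\in F$, $N(g)$ is the set of remaining edges that $g$ sees. The *cap* of $g$ is $8-|N(g)|$.
- $P_F=\prod(g-g')$, over the unordered pairs in $F$ that see each other. Its overall sign is immaterial.
- A monomial in $F$ is *admissible* if each exponent is at most the corresponding cap.
- $Q|_F$ is obtained from $Q$ by setting the variables outside $F$ to zero.

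**Lemma 1.** *Let $Q$ be null on $H$ and let $\prod g^{k_g}$ be admissible. Then the coefficient of $\prod_{g\in F}g^{k_g+|N(g)|}$ in*
$$Q\,P_F\prod_{g\in F}\prod_{y\in N(g)}(g-y)$$
*is null on $H-Z$. In particular, no admissible monomial occurs in $Q|_F\,P_F$.*

*Proof.* For a finite set $\Lambda\subset\mathbb R$, the functional
$$I_\Lambda(R)=\sum_{c\in\Lambda}\frac{R(c)}{\prod_{c'\in\Lambda\setminus\{c\}}(c-c')}\tag{1}$$
sends $x^j$ to $0$ for $j<|\Lambda|-1$ and to $1$ for $j=|\Lambda|-1$.

Replace $Q$ by $\tilde Q$ in the displayed product and multiply by $\prod g^{8-k_g-|N(g)|}$. The result vanishes whenever $H-Z$ is colored and the edges of $F$ take arbitrary values from their lists. Apply $I_{L(g)}$ in each variable $g\in F$. This gives a polynomial that vanishes on all colorings of $H-Z$ and equals the stated coefficient plus terms of lower degree.

If $\prod g^{k_g}$ occurred in $Q|_FP_F$, the stated coefficient would be a nonzero constant, contradicting minimality. ∎

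In particular, take $H=G$, $Q=1$ and $\sum k_g=\deg P_F-1$. If $\kappa_g$ is the coefficient of $g\prod_h h^{k_h}$ in $P_F$, then
$$\sum_{g\in F}\kappa_g\,\Sigma N(g)\quad\text{is null on }G-Z.\tag{2}$$

## 3. Threads

A **thread of order $t\ge2$** in $H$ is an induced path $w_1\dots w_t$, with edges $x_i=w_iw_{i+1}$, such that:

- each $w_i$ has exactly one further edge $p_i$ in $H$;
- the tips of the $p_i$ are distinct;
- $p_i$ does not see $p_j$ when $|i-j|\ge2$.

When we delete a thread, each $p_i$ has cap at least 2 and each $x_i$ has cap at least 4. Within $F$, the edge $p_i$ sees $p_{i\pm1}$, and $x_i$ sees $x_{i\pm1},x_{i\pm2},p_{i-1},\dots,p_{i+2}$. There are no other seeing pairs. For $t\ge3$ put
$$s=p_1+x_1,\qquad r=p_2+x_2,\qquad s'=p_t+x_{t-1},\qquad r'=p_{t-1}+x_{t-2}.$$

### Computing coefficients

At an interior vertex $w_i$ write $(e,f,g)=(x_{i-1},p_i,x_i)$. Let $E_k$ be the elementary symmetric polynomials in $e,f,g$, and put
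$$c_k=(-1)^kE_k,\qquad u=f+g,\qquad v=fg,\qquad\Delta=(e-f)(e-g)(f-g).$$
Here $c_k=0$ unless $0\le k\le3$. We write $h_k$ for complete homogeneous symmetric polynomials.

Let $R$ be a polynomial in $p_1,x_1,p_2,x_2$. Multiply it by the factors of $P_F$ involving $p_1,\dots,p_{i-1},x_1,\dots,x_{i-2}$, and take the coefficient in which these $p$'s have exponent 2 and these $x$'s have exponent 4. The result is a polynomial in $e,f,g$, which we call the *level-$i$ message* of $R$.

The factors involving $p_1$ are $(p_1-e)(p_1-f)(p_1-g)$, so the level-2 message is obtained by the linear substitution
$$p_1^j\mapsto c_{j+1}.\tag{3}$$
If we instead give $p_1$ exponent 3, the substitution is $p_1^j\mapsto c_j$.

To pass to the next level, multiply by $(e-f)\chi(e)\chi(f)$, where $\chi$ is the monic cubic whose roots are the three edges at the next vertex, and take the coefficient of $e^4f^2$. This gives
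$$e^af^bg^j\mapsto e^j(c_ac_{b+1}-c_{a-1}c_{b+2}),\tag{4}$$
with the right side written in the new variables. Rules (3) and (4) yield the following messages.

| $R$ | level 2 | level 3 | level 4 |
|---|---|---|---|
| $1$ | $-(e+u)$ | $-u(e+u)$ | $u(v-e^2)$ |
| $s$ | $v-e^2$ | $e(eu+v)$ | $v^2-e^3u-e^2v$ |
| $r$ | $-u(e+u)$ | $u(v-e^2)$ | $e^3u+e^2v-e^2u^2-euv-v^2$ |

In particular, $s+r$ has messages $E_2-E_1^2$ and $fgE_1$ at levels 2 and 3.

Messages from the right end are obtained by exchanging $e$ and $g$. To find coefficients of $RR'P_F$, where $R'$ belongs to the right end, we multiply the two messages arriving at a common vertex by $\Delta$.

**Lemma 2.** *Let $\ell$ be a linear form that is null on $H$, and consider a thread of order $t$ in $H$.*

*(a) If $t=2$, then $\ell|_F=0$. Moreover, no null polynomial restricts to a product of two nonzero linear forms.*

*(b) If $t=3$, all five edges of $F$ have the same coefficient in $\ell$. If $t=4$, the edges $x_1,p_2,x_2,p_3,x_3$ have the same coefficient.*

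*(c) For $3\le t\le6$, $\ell|_F$ is neither $s-s'$ nor $s+r-s'$. For $4\le t\le6$ it is not $s+r-s'-r'$. For $4\le t\le7$ it is not $r-r'$.*

*(d) For $t=4$, the last assertion also holds if $p_1$ is allowed to see $p_4$.*

*Proof.* We use the last sentence of Lemma 1 throughout. Let $\lambda_g$ be the coefficient of $g$ in $\ell$.

(a) Multiply $P_F=(x_1-p_1)(x_1-p_2)(p_1-p_2)$ by one or two nonzero linear forms. The degree in $x_1$ is at most 4. The leading coefficient in $x_1$ is $p_1-p_2$ times at most two real linear forms. It contains a monomial with exponents at most 2 unless it is a multiple of $p_1^3-p_2^3$. But that cubic does not split over $\mathbb R$.

(b) For $t=3$ put $U=(p_1-p_2)(p_2-p_3)$. The coefficient of $x_1^4x_2^4$ in $\ell|_FP_F$ is $\pm(\lambda_{x_1}-\lambda_{x_2})U$, so $\lambda_{x_1}=\lambda_{x_2}=:\lambda$. The coefficient of $x_1^4x_2^3$ is then $\pm U\sum(\lambda_{p_i}-\lambda)p_i$. Its terms in $p_1^2p_2$, $p_2p_3^2$ and $p_1p_2^2$ show that every $\lambda_{p_i}$ equals $\lambda$.

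For $t=4$ rename $(x_1,p_2,x_2,p_3,x_3)$ as $(x,p,y,q,z)$. These five edges all see each other. Let $\langle R\rangle$ be the coefficient of $(xpyqz)^4$ in $R$ times their Vandermonde product. This functional is alternating, and it is nonzero on a monomial exactly when the exponents are a permutation of $0,\dots,4$. It therefore kills multiples of homogeneous symmetric polynomials of positive degree. Inside $\langle\cdot\rangle$, rule (3) becomes
$$p_1^j\mapsto h_{j+1}(q,z),\qquad p_4^j\mapsto h_{j+1}(x,p).$$
If $\ell^*$ is the image of $\ell|_F$ under both substitutions, then $\langle Mp^2q^2\ell^*\rangle=0$ for every monomial $M$.

Subtracting a multiple of $x+p+y+q+z$, assume $\lambda_y=0$. Put $\mu=\lambda_{p_4}+\lambda_x$ and $\nu=\lambda_{p_1}+\lambda_z$. For $M=p^2M'$ the condition reads
$$\Big\langle M'p^4\big[\nu(xq^3z+xq^2z^2)+\mu(x^2q^3+x^2q^2z)+\lambda_qxq^3z\big]\Big\rangle=0.$$
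Taking $M'=q,x,z$ gives $\mu=\nu$, $\nu+\lambda_q=\mu$ and $\lambda_q=\mu$. Hence $\mu=\nu=\lambda_q=0$, and $\lambda_p=0$ by symmetry. Now
$$\ell^*=-\lambda_xp^2(q+z)-\lambda_zq^2(x+p).$$
Taking $M=x^2y$ gives $\lambda_x=0$, and $\lambda_z=0$ by symmetry.

(d) Now $p_1$ and $p_4$ have caps at least 3, and $P_F$ has the extra factor $p_1-p_4$. Giving both edges exponent 3 turns this factor into $q+z-x-p$. Since $r-r'=p-q$, the assertion follows from
$$\langle z^3y\,p^2q^2(p-q)(q+z-x-p)\rangle=\pm2.$$

(c) For $t\le4$ use (b). For $t\ge5$, the message table gives the following admissible coefficients of $sP_F$, $rP_F$, $s'P_F$ and $r'P_F$.

| $t$ | vertex | monomial | $s$ | $r$ | $s'$ | $r'$ |
|---|---|---|---|---|---|---|
| 5 | $w_3$ | $e^4g^4$ | $-1$ | $1$ | $1$ | $-1$ |
| 5 | $w_3$ | $e^3f^2g^3$ | $0$ | $1$ | $0$ | $-1$ |
| 6 | $w_3$ | $e^4fg^4$ | $1$ | $0$ | $-1$ | $-1$ |
| 7 | $w_4$ | $e^4f^2g^4$ | $0$ | $-2$ | $0$ | $2$ |

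For each relevant $t$, each form in (c) has a nonzero value in some row. ∎

## 4. Small degrees and triangles

A *$k$-vertex* is a vertex of degree $k$.

**Lemma 3.**

*(a) $G$ is simple and has minimum degree at least 2.*

*(b) If $v$ is a 2-vertex with edges $g,g'$, then $\Sigma N(g)-\Sigma N(g')$ is null on $G-v$. The vertex $v$ lies on no cycle of length at most 4, its neighbors lie on no triangle, and no other 2-vertex is within distance 2 of it.*

*(c) A triangle $T$ has three distinct, pairwise nonadjacent tips, each of degree 3. For any two tips $u,u'$, the form $\ell_T=\Sigma S(u)-\Sigma S(u')$ is null on $G-T$.*

*Proof.* In each case below $P_F$ is a Vandermonde product, so its exponent vectors are the permutations of $0,\dots,|F|-1$.

(a) Delete a vertex of degree at most 1, or the two ends of parallel edges. In the latter case $|F|\le4$, all caps are at least 2, and the parallel edges have caps at least 4. Either way $P_F$ has an admissible monomial.

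(b) Both caps are nonnegative. By Lemma 1 both are zero, so each edge sees eight distinct edges of $G-v$. This gives the structural claims, and (2) gives the null form.

(c) By (b), $T$ has three pendant edges. Their caps are at least 2, and the edges of $T$ have caps at least 4. By Lemma 1 no edge of $T$ has cap 5 or more. This gives the claims about the tips. Now apply (2) with exponents $0,1,2$ on the pendant edges and $3,4,4$ on $T$. ∎

**Lemma 4.** *Let $\ell$ be a null linear form on $H$. Let $w_1$ have degree 1 or 2 in $H$, and suppose its edges have nonzero coefficients in $\ell$. Then neither of the following holds.*

*(a) $w_1$ has degree 1 or lies on a triangle of $H$.*

*(b) For $m=1$ or $2$, there is a path $w_1\dots w_m$ ending at a tip of a triangle $T$, all three pendant edges of $T$ lie in $H$, and one of them has coefficient 0. If $m=2$, then also $w_2$ has degree 3 and the edges of $T$ have coefficient 0.*

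*Proof.* (a) Delete $w_1$. All caps are at least 2, and $\ell|_FP_F$ is nonzero of degree at most 2.

(b) Delete $T$, and choose $\ell_T$ with $u=w_m$. Suppose two pendant edges have different coefficients $\lambda,\lambda'$. Apply Lemma 1 with exponent 2 on these, 0 on the third, and $3,4,4$ on $T$. The only way to reach a permutation of $0,\dots,5$ by raising one exponent and lowering one is to raise a 4 and lower a 2. So the resulting null form is $\pm(\lambda-\lambda')\ell_T$.

Otherwise $m=2$ and $\ell|_F=0$. The exponents used in Lemma 3(c) then show that $\ell\,\ell_T$ is null on $H-T$.

For $m=1$ this contradicts (a). For $m=2$ it contradicts Lemma 2(a) on the thread $w_1w_2$. ∎

Applying Lemmas 4(a) and 2(a) to $\ell_T$ on $G-T$ gives:

$$\text{No edge joins two triangles, and no tip of a triangle is adjacent to a 2-vertex.}\tag{5}$$

## 5. The skeleton

To control coincidences near a configuration, we pass to an innermost side of a small edge cut.

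**Lemma 5.** *There is a connected, simple, triangle-free cubic plane graph $\hat G$ in which every minimal edge cut of size at most 3 is the set of edges at a vertex, and from which $G$ arises as follows.*

- *Some vertices are replaced by triangles and some edges are subdivided once. These triangles and 2-vertices are called **marks**.*
- *At most one connected **hidden piece** is inserted. It either replaces a vertex, with the three edges ending at distinct vertices of the piece, or is inserted into the middle of an edge.*

*Proof.* The triangles of $G$ are disjoint by Lemma 3(c). Contract them and suppress the 2-vertices to obtain a cubic planar multigraph $G_0$.

We claim that $G_0$ has no cycle of length at most 3. If such a cycle passed through a suppressed vertex $v$, Lemma 3(b) would force it to consist of the two neighbors of $v$ and a contracted triangle. This contradicts (5). Otherwise the cycle contains at most one contracted triangle by (5), and none by Lemma 3(c). It is then a cycle of $G$ of length at most 3, and no such cycle survives in $G_0$.

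Choose a maximal nonempty $W\subset V(G_0)$ such that $G_0[W]$ is connected, at most three edges leave $W$, and at least two vertices lie outside $W$. A single vertex has these properties. Since $G_0$ is simple and triangle-free, at least four vertices lie outside $W$. Exactly three edges leave $W$, since otherwise we could add a neighbor to it.

Let $\hat G=G_0/W$. By maximality of $W$, every minimal cut of size at most 3 isolates one vertex. As $\hat G$ has at least six vertices, it is simple and triangle-free.

If the three edges leave $W$ from distinct vertices, then $W$ gives the hidden piece. If exactly two leave from one vertex $z$, then $W-z$ gives a hidden piece inserted into the third edge at $z$. If all three leave from one vertex, nothing is hidden. ∎

From now on, faces and their lengths refer to $\hat G$. A face is **exceptional** if it is incident with the vertex or edge that carries the hidden piece, and **ordinary** otherwise. There are zero, two or three exceptional faces. An ordinary face without marks is **plain**. Its boundary is a cycle of $G$.

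By planar duality and Lemma 5, two faces share at most one edge, and three pairwise adjacent faces share a vertex. The **flanks** of adjacent faces $A,B$ are the two other faces at the ends of their common edge.

Let $A,B$ be equal or adjacent faces. A *link* from $A$ to $B$ is a path of length at most 3 from a vertex of $A$ to a vertex of $B$ whose first and last edges lie on neither face.

**Lemma 6.**

*(a) A link from $A$ to itself has length 3 and, together with one edge of $A$, bounds a 4-face.*

*For adjacent faces $A,B$:*

*(b) A link of length at most 2 has length 2 and lies on a flank of length 4.*

*(c) If a link has an end on a flank $K$ with $|K|\ge5$, then it has length 3, it lies on $K$, and $|K|=5$.*

*(d) If $|A|=5$, $|B|\le6$ and both flanks have length at least 5, then every link has an end on a flank.*

*Proof.* Suppose a face $C$ contains the whole link. This is automatic for length at most 2. If $A=B$, then $C$ is bounded by the link and its unique common edge with $A$. If $A\ne B$, then $C$ is a flank, bounded by the link and two more edges. All the claims follow in this case.

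Otherwise the link is $vuu'w$, with $vu,uu'$ on a face $C$ and $uu',u'w$ on a different face $D$. There are no links of length 1, so $u,u'\notin A\cup B$.

If $A=B$, then $A,C,D$ are pairwise adjacent without a common vertex. This proves (a).

If $v$ lies on a flank $K$, then $K,D,B$ are pairwise adjacent. So the common edge of $K$ and $D$, which is incident with $u$, ends on $B$. Then $|K|=4$, which proves (c).

For (d), suppose neither end is on a flank. Then $v$ and $w$ are joined along the boundary of $A\cup B$ by a path $vv'mw'w$, where $v'mw'$ lies on a flank $K$. This path and the link form a cycle. Exactly three edge-ends enter the side containing $K$: one at $v'$, one at $w'$, and, since $C\ne D$, one at $u$ or $u'$. By Lemma 5 these edges meet at a single vertex. Hence $|K|=4$, a contradiction. ∎

We apply Lemma 6 to $G$ by projecting paths to $\hat G$. A path between ordinary faces does not get longer, and it gets strictly shorter if it passes through a mark or the hidden piece. So if $A,B$ are ordinary and the link in (b) or (c) comes from a path of the same length in $G$, then the flank containing it is ordinary.

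**Lemma 7.** *Every ordinary face $A$ of length at most 7 is plain.*

*Proof.* Suppose first that $A$ has exactly one mark, and delete it. If the mark is a triangle, Lemma 6(a) shows that the rest of $A$ is a thread of order $|A|-1$. On it $\ell_T$ restricts to $s-s'$, contradicting Lemma 2(c).

If the mark is a 2-vertex, we get a thread of order $t=|A|$ and the form $r-r'$, except that $p_1$ might see $p_t$. In that event, by Lemma 6(a), the other face at the mark is an ordinary 4-face with no other mark, and we use that face instead. Lemma 2(c) or (d) gives a contradiction.

Now suppose $A$ has at least two marks. If all are triangles, then two consecutive marks are separated by one or two unmarked vertices. Delete one of the two and apply Lemma 4(b) to its form. The hypotheses hold by Lemmas 3(c) and 6(a) and by (5).

Otherwise some 2-vertex $v$ is separated from a consecutive mark $J$ by $m\le3$ unmarked vertices, and $m\ge1$ by Lemma 3(b). Delete $J$. By Lemma 6(a), these $m$ vertices followed by $v$ form a thread.

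- If $J$ is a triangle, its form has coefficient 1 on $x_1$ and coefficient $0$ or $-1$ on $p_2$.
- If $J$ is a 2-vertex, then $m\ge2$. Its form has coefficient 0 on $x_1$ and, by Lemma 6(a), coefficient 1 on $p_2$.

Both cases contradict Lemma 2(a) or (b). ∎

## 6. Faces of length four

Let $A=v_1v_2v_3v_4$ be an ordinary, hence plain, 4-face. Write $e_i=v_iv_{i+1}$, and let $f_i=v_iu_i$ be the pendant edges. Delete $A$. By Lemma 6(a), the only pairs in $F$ that do not see each other are $f_1,f_3$ and $f_2,f_4$.

Put $\omega_g=\prod_{y\in N(g)}(1+yz)$. For four power series in $z$, let $[\,\cdot,\cdot,\cdot,\cdot\,]$ be the determinant of their coefficients of $z^0,\dots,z^3$.

**Lemma 8.** *For $a\ne b$, the polynomials*
$$\Omega=[\omega_{e_1},\omega_{e_2},\omega_{e_3},\omega_{e_4}],\qquad D=[\omega_{e_a},\ \omega_{e_b},\ z\omega_{f_1}\omega_{f_3},\ z\omega_{f_2}\omega_{f_4}]$$
*are null on $G-A$. This remains true if we multiply $\omega_g$ by $z$ for any chosen edges $e_i$ of cap at least 5 and $f_i$ of cap at least 3.*

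*Proof.* For a multiset $M$ let $\Theta_M=\prod_{c\in M}(1+cz)^{-1}$. Give the $e_i$ lists $X_i$ of size 5 and the $f_i$ lists $Y_i$ of size 3. Let $M=Y_1+Y_3$ and $M'=Y_2+Y_4$ as multisets.

**Claim.** If $\Theta_{X_1},\dots,\Theta_{X_4}$ are linearly independent, or if $\Theta_{X_a},\Theta_{X_b},z\Theta_M,z\Theta_{M'}$ are, then $F$ can be colored from these lists.

Suppose a multiset $U$ contains each of the multisets belonging to $k$ independent series of these kinds. Each series is $\Theta_U$ times a polynomial of degree at most $|U|-5$, so
$$|U|\ge k+4.\tag{6}$$
In the first case of the claim, color the $f_i$ greedily and finish by Hall's theorem. In the second case we have $|X_a\cup X_b|\ge6$. Put $I=Y_1\cap Y_3$ and $I'=Y_2\cap Y_4$.

*Case 1: $I=I'=\emptyset$.* A subfamily of $n\ge5$ of the eight lists includes at least $n-4$ of the four objects $X_a$, $X_b$, $\{Y_1,Y_3\}$, $\{Y_2,Y_4\}$. By (6) its union has at least $n$ colors. Smaller subfamilies plainly satisfy Hall's condition, so all eight edges can get distinct colors.

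*Case 2: there are distinct $\alpha\in I$ and $\beta\in I'$.* Use $\alpha$ on $f_1,f_3$ and $\beta$ on $f_2,f_4$. Each $e_i$ keeps at least three colors, and together they keep at least four. Hall's theorem applies.

*Case 3: up to symmetry, $\alpha\in I$ and $I'\subseteq\{\alpha\}$, and Case 2 fails.* Use $\alpha$ on $f_1,f_3$. Hall's condition for the other six edges can fail only if

- (i) $Y_2\cup Y_4$ and all the $X_i$ lie in one 6-set, or
- (ii) three of the $X_i$ are equal and contain $Y_2\cup Y_4$.

If $I'=\emptyset$, then (ii) is impossible and (i) contradicts (6). So $I=I'=\{\alpha\}$, and we may assume that (i) or (ii) also holds for $Y_1\cup Y_3$. Then every $Y_i$ lies in $X_a\cup X_b$. Applying (6) to $X_a\cup X_b$ with an extra copy of $\alpha$ gives $|X_a\cup X_b|\ge7$, which excludes (i). Thus (ii) holds for both pairs, so $M=M'$, contradicting independence. This proves the claim.

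Now fix a coloring of $G-A$, and let $V$ be the set of colors available on $g\in F$. Put $d=5$ for the $e_i$ and $d=3$ for the $f_i$. After cancellation, $\omega_g\Theta_{L(g)}$ is $\Theta_V$ times a polynomial of degree at most $|V|-d$. This includes the optional factor $z$. By Lagrange interpolation, the series is a linear combination of the $\Theta_{V'}$ with $V'\subseteq V$ and $|V'|=d$.

The coloring does not extend to $G$. By the claim and multilinearity, both determinants therefore vanish when each $\omega_g$ is replaced by $\omega_g\Theta_{L(g)}$. This replacement changes only terms of lower degree in the edge variables. ∎

**Lemma 9.** *An ordinary 4-face $A$ has at most one ordinary neighbor of length 4. If it has one, then neither of their flanks is an ordinary 5-face.*

*Proof.* Let $A'=v_1v_2u_2u_1$ be such a neighbor. Then $e_1$ has cap at least 5 and $f_1,f_2$ have caps at least 3. The determinant
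$$[\omega_{e_3},\ z\omega_{e_1},\ z^2\omega_{f_1}\omega_{f_3},\ z^2\omega_{f_2}\omega_{f_4}]$$
shows that
$$\ell=\Sigma N(f_1)-\Sigma N(f_2)+\Sigma N(f_3)-\Sigma N(f_4)\tag{7}$$
is null on $G-A$. A second ordinary neighbor of length 4 would give $f_3$ or $f_4$ cap at least 3. One more factor $z$ would then make the determinant $\pm1$, which is impossible.

Suppose the flank at $v_2$ is an ordinary 5-face $v_2v_3u_3y_2u_2$. The edge $u_2y_2$ is seen by $f_1,f_2,f_3$. By Lemma 6(a) and (b), applied to $A$ and this 5-face, it is not seen by $f_4$. Its coefficient in $\ell$ is therefore 1, contradicting Lemma 2(a) on the thread $u_1u_2$. ∎

**Lemma 10.** *Let $B$ be an ordinary neighbor of the ordinary 4-face $A$, and suppose both flanks have length at least 5. Then $|B|\ne5$. If also neither flank is an ordinary 5-face, then $|B|\ne6$, and if $|B|=7$ then $A$ is its only ordinary neighbor of length 4.*

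*Proof.* Let $B$ contain $v_1v_2$ and have length 5, 6 or 7. In $G-A$ it leaves a thread from $u_1$ to $u_2$ of order $t=|B|-2$. We delete this thread and use the notation of Section 3. Put $\pi=p_1x_1$ and $\pi'=p_tx_{t-1}$.

By Lemma 6(c), $f_4$ sees no edge meeting the thread unless the flank at $v_1$ is an ordinary 5-face. In that case it sees only $p_1$, and $p_1$ has cap at least 3. The same holds for $f_3$ and $p_t$.

Take $D$ with $(a,b)=(3,4)$. Let $\alpha_k$ and $\beta_k$ be the coefficients of $z^k$ in the restrictions of $\omega_{f_1}\omega_{f_3}$ and $\omega_{f_2}\omega_{f_4}$. Then
$$D|_F=\begin{vmatrix}s&\pi&0\\1&\alpha_1&\alpha_2\\1&\beta_1&\beta_2\end{vmatrix}=\pi\alpha_2-s\alpha_2\beta_1+(s\alpha_1-\pi)\beta_2.$$
In each case we exhibit an admissible monomial, contradicting Lemma 1.

**Neither flank is an ordinary 5-face.** At level 2 we have $\alpha_k=E_k+p_1E_{k-1}$. By (3), $\alpha_2\mapsto0$, $s\alpha_2\mapsto Y$ and $\pi\alpha_2\mapsto eY$, where
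$$Y=E_2^2-E_1E_3=e^2f^2+g(e^2f+ef^2)+g^2(e^2+ef+f^2).$$
Symmetrically, the right message of $\beta_2$ is zero, so the last term of $D|_F$ contributes nothing. Also $\beta_1=s'+r'$. Rule (4) gives
$$Y\mapsto c_2(c_3+ec_2+e^2c_1)=-e^3E_2,\qquad eY\mapsto c_3(c_3+ec_2+e^2c_1)=e^3E_3.$$

- *$t=3$.* At $w_2$ we obtain $(f^2+fg+g^2)Y\Delta$. Since $Y\Delta$ is the alternant with exponents $4,3,0$, the coefficient of $e^4f^2g^3$ is $\pm1$.
- *$t=4$.* At $w_3$ we obtain $e^3(E_2^2-E_1E_3-E_1^2E_2)\Delta$. The coefficient of $e^4f^2g^4$ is 2.

For $t=5$, suppose $B$ has a second ordinary neighbor of length 4. It is not a flank, so by symmetry it contains $x_i$ with $i\in\{1,2\}$. Then $x_i$ has cap at least 5, and $p_i,p_{i+1}$ have caps at least 3.

- *$i=2$.* At $w_3$ we obtain $e^3\big(efE_2-(e+f)E_3\big)E_1\Delta=e^5f^2E_1\Delta$. It contains $e^5f^3g^3$.
- *$i=1$.* Give $p_1$ exponent 3. Then $\pi\alpha_2\mapsto0$ and $s\alpha_2\mapsto e(E_2-E_1^2)$. Giving $x_1$ exponent 5 absorbs the factor $e$, leaving the message of $s+r$. At $w_3$ we obtain $-ef^2gE_1^2\Delta$, which contains $e^4f^2g^3$.

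**$t=3$ and exactly one flank, say the one at $v_1$, is an ordinary 5-face.** Now $\beta_k=\alpha_k+p_3\alpha_{k-1}$, so
$$D|_F=p_3\big(s(\alpha_1^2-\alpha_2)-\pi\alpha_1\big).$$
Giving $p_1$ exponent 3 sends the bracket to $-h_3(f,g)$. The right message of $p_3$ is $E_2$. We obtain $(g^4-f^4)(e-f)(e-g)E_2$, which contains $e^3fg^4$.

**$t=3$ and both flanks are ordinary 5-faces.** Use $\Omega|_F=\pm(s^2\pi'^2-s'^2\pi^2)$, and give $p_1$ and $p_3$ exponent 3. Then $s^2\mapsto v-eu-e^2$ and $\pi'^2\mapsto g^2E_2$. The coefficient of $e^4fg^4$ in $(v-eu-e^2)g^2E_2\Delta$ is 1. Reflection changes the sign of $\Delta$, so the total coefficient is $\pm2$. ∎

An ordinary face of length at most 5 is **guarded** if it is adjacent to an exceptional 4-face, and **free** otherwise.

**Lemma 11.** *Let $A$ be a free 4-face with an ordinary neighbor $A'$ of length 4. Each of their flanks is exceptional or has length at least 10. The remaining neighbor $K$ of $A$ is exceptional or has length at least 9.*

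*Proof.* By Lemmas 9 and 10, the flanks and $K$ have length at least 5, and none is an ordinary 5-face. Keep the notation of Lemma 9, and let $y_i$ be the third neighbor of $u_i$ for $i=1,2$.

By Lemma 2(a), the form (7) does not involve the edges at $u_1,u_2$. Lemma 1 then shows that it is null on $H=G-A-A'$, where it reads
$$\ell=\Sigma S(y_1)-\Sigma S(y_2)+\Sigma N(f_3)-\Sigma N(f_4).$$
Let $M$ be the flank at $v_2$, and suppose $C\in\{M,K\}$ violates the lemma. Let $\Phi$ be the set of vertices of $H$ that belong to $C$ or to its marks. We first check that only the two terms of $\ell$ coming from the ends of $\Phi$ involve edges meeting $\Phi$.

- Let $C=M$. If an edge of $N(f_4)$ met $\Phi$, Lemma 6(c) would make $K$ an ordinary 5-face. If an edge of $S(y_1)$ met $\Phi$, Lemma 6(b) would give $A'$ a second ordinary neighbor of length 4.
- Let $C=K$. If an edge of $S(y_2)$ met $\Phi$, there would be a path of length at most 2 from $u_2$ through $y_2$ to $K$. No link from $M$ to $K$ has length 1, so its projection runs along $M$. Then $M$ would have length 4 or be an ordinary 5-face. The same argument applies to $y_1$.

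If $C$ is plain, we obtain a thread of order $|M|-3$ with the form $s+r-s'$, or a thread of order $|K|-2$ with the form $s+r-s'-r'$. Both contradict Lemma 2(c).

So $C$ has a mark. By Lemma 7, $|C|\ge8$, so five or six of its vertices in $\hat G$ lie outside $A\cup A'$. Choose the end of $\Phi$ that minimizes the number $m$ of unmarked vertices before the first mark.

Suppose this mark is a 2-vertex. Then $m\le3$ and at least three vertices lie beyond it, so the term from the far end involves no edge at the first $m+1$ vertices. For $m=0$ we contradict Lemma 4(a). Otherwise these vertices form a thread in which $x_1$ has coefficient $\pm1$. If $m=2$ then $p_3$ has coefficient 0, and if $m=3$ then $x_3$ does. This contradicts Lemma 2(a) or (b).

Suppose the mark is a triangle. Then $m\le2$ and at least two vertices lie beyond it, so the term from the far end involves no edge of the triangle and no edge at the near end. For $m=0$ we contradict Lemma 4(a). For $m\ge1$, the pendant edge of the triangle that is not on $C$ has coefficient 0 by Lemma 6(a), and we contradict Lemma 4(b). ∎

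## 7. Faces of length five

Here we compute coefficients by summing over strong edge-colorings with five auxiliary colors. Such colorings are very rigid (see [10]), so each sum is short.

**Lemma 12.** *Let $B$ be an ordinary neighbor of an ordinary 5-face $A$, and suppose both flanks have length at least 5. Then $|B|\ne5$. If $|B|=6$ and neither flank is an ordinary 5-face, then each flank is exceptional or has length at least 8.*

*Proof.* Let $A=v_1\dots v_5$, and let $f_i$ be the third edge at $v_i$. Let $B$ have length 5 or 6 and contain $v_1v_2$. Name its remaining vertices and edges $w_i,x_i,p_i$ as in a thread, with $w_1$ adjacent to $v_1$. Delete $A\cup B$ from $G$.

By Lemma 6, the only seeing pairs in $F$ that are not visible in the two cycles and their pendant edges come from flanks that are ordinary 5-faces. Such a flank makes $f_5$ see $p_1$, or makes $f_3$ see the last $p_i$.

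Let $d(g)$ be the number of edges of $F$ that $g$ sees. An edge sees at most 12 edges, so its cap is at least $d(g)-4$. Choosing the opposite term in every factor of $P_F$ shows that $\prod g^{k_g}$ and $\prod g^{d(g)-k_g}$ have the same coefficient, up to one global sign. By Lemma 1,
$$P_F\text{ has no monomial with all exponents at least }4.\tag{8}$$

Fix a set $\Lambda$ of five real numbers with sum zero. If $\deg R=4|F|$, the coefficient of $\prod g^4$ in $R$ is obtained by applying the functional (1) in every variable. If $P_F$ divides $R$, only strong colorings of $F$ from $\Lambda$ contribute.

In such a coloring the edges $v_5v_1,v_1v_2,v_2v_3,v_3v_4,v_4v_5$ have distinct colors. Call them $a,c,e,b,d$, in this order. The rest is forced.

- The edges $f_1,\dots,f_5$ get $b,d,a,c,e$.
- If $|B|=5$, then $(x_1,x_2)=(e,a)$, and then $(p_1,p_2,p_3)=(d,c,b)$.
- If $|B|=6$, then $\{p_1,x_1\}=\{d,e\}$ and $\{p_4,x_3\}=\{a,b\}$. Hence $x_2=c$, then $(p_2,p_3)=(a,e)$, and finally $(p_1,x_1,x_3,p_4)=(e,d,b,a)$.

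Suppose for now that neither flank is an ordinary 5-face. Then $(|F|,\deg P_F)$ is $(15,60)$ or $(17,67)$. The *weight* of a coloring is the value of $P_F$ divided by the denominators from (1).

For colors $i,j$, the exponent of $i-j$ in the weight is $|E(A\cup B)|-m_{ij}-n_i-n_j$. Here $n_i$ counts the edges of color $i$, and $m_{ij}$ counts the vertices of $A\cup B$ at which both colors occur, with $v_1,v_2$ counted twice. Indeed, each edge of $A\cup B$ together with its four adjacent edges contains one pair colored $i,j$, and $m_{ij}$ corrects the overcount.

The color triples at the vertices of $A$ are $abc,cde,abe,bcd,ade$. At the other vertices of $B$ they are $bde,ace,abd$, or $bde,acd,bce,abd$. Up to a fixed sign, the weights for $|B|=5$ and $|B|=6$ are therefore
$$W_5=\frac{(a-d)(b-e)}{(a-b)(d-e)},\qquad W_6=\frac{b-d}{(a-b)(d-e)}.$$

We average over the 120 orderings of $\Lambda$. Symmetrizing a polynomial divided by distinct differences of some variables gives a polynomial in those variables. In particular, terms of negative degree in those variables average to zero. Also $a/(a-b)$ averages to $1/2$.

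**The case $|B|=5$.** We contradict (8) in each of three subcases.

- *No flank is an ordinary 5-face.* Only the terms $-ae-bd$ of the numerator of $W_5$ contribute, and the average is $1/2$.
- *Only the flank at $v_1$ is.* The weight gains a factor $d-e$. First extract the coefficient of $p_3^5$, and then sum over the colorings of the other edges, which are forced as before. The edge $p_3$ sees colors $a,d,c,c,e,e$, so its factor $(b-c)(b-e)$ is replaced by $-(a+d+2c+2e)=b-c-e$. The new weight is
$$\frac{(a-d)(b-c-e)}{(a-b)(b-c)}.$$
Only $a(b-c)$ contributes in the numerator, and the average is $1/2$.
- *Both flanks are.* The weight gains $(a-b)(d-e)$. First extract the coefficient of $p_2^6$, which removes the factor $(c-b)(c-d)$. The new weight is
$$\frac{(a-d)(b-e)}{(c-b)(c-d)}.$$
Only $-bd$ contributes in the numerator, and the average is $-1/3$.

**The case $|B|=6$.** Apply (2) with $k_g=d(g)-4$. Up to a global sign, $\kappa_g$ is the coefficient of $\prod h^4$ in $gP_F$. It is therefore proportional to the average of $W_6$ times the color of $g$. For the colors $a,b,c,d,e$, four times this average is
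$$-1,\quad1,\quad0,\quad-1,\quad1.$$
We use these numbers as the $\kappa_g$ in the null form (2).

Suppose, by symmetry, that the flank at $v_2$ is ordinary of length 6 or 7. In $G-A-B$ it leaves a thread of order 3 or 4, from the tip of $f_3$ to the tip of $p_4$. The coefficients of its path edges receive these contributions:

- $+1$ on the first path edge, from the three edges at $v_3$;
- $-1$ on the second, from $f_3$;
- $-1$ on the last, from the three edges at $w_4$;
- $-1$ on the second last, from $p_4$.

By Lemma 6(a) and (b), the only other possibilities are that $f_4$ sees the first path edge, adding 0, and that $p_3$ sees the last, adding 1.

For order 4, the first two path edges thus have coefficients $1$ and $-2$. For order 3, the first has coefficient $0$ and the second has $-2$ or $-1$. Both contradict Lemma 2(b). ∎

## 8. Proof of the theorem

We first collect the consequences for a free face $A$. None of its neighbors is an exceptional 4-face.

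**(F1)** If $A$ has an ordinary neighbor of length at most 5, then both faces have length 4.

Indeed, if the two lengths were 4 and 5, then Lemma 9 would show that neither flank is an ordinary 4-face, contradicting Lemma 10. So all neighbors of a free 5-face have length at least 5, and Lemma 12 excludes two 5-faces.

**(F2)** If $|A|=5$ and $A$ has an ordinary neighbor of length 6, then their flanks are exceptional or have length at least 8. This follows from (F1) and Lemma 12.

**(F3)** If $|A|=4$ and $A$ has no ordinary neighbor of length 4, then its ordinary neighbors have length at least 7. Those of length 7 have no other ordinary neighbor of length 4. This follows from (F1) and Lemma 10.

Give each face $C$ of $\hat G$ the charge $|C|-6$. By Euler's formula the total is $-12$. The free faces take charge as follows.

1. A free 5-face with an ordinary neighbor of length 6 chooses one such neighbor and takes $1/2$ from each flank. Any other free 5-face takes $1/5$ from each neighbor.
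2. A free 4-face with an ordinary neighbor of length 4 takes $2/3$ from each of its other three neighbors. Any other free 4-face takes $1/2$ from each neighbor.

By (F1)–(F3) and Lemma 11, every paying face is exceptional or has length at least 7. Hence free faces and ordinary 6-faces end with charge zero.

**Ordinary faces of length $k\ge7$.** By (F1) and Lemma 9, no three consecutive neighbors are free. By (F1) and Lemma 11, two consecutive neighbors can be free only if $k\ge10$. The total payment is bounded as follows.

| $k$ | payment at most |
|---|---|
| 7 | $\frac12+2\cdot\frac15$ |
| 8 | $4\cdot\frac12$ |
| 9 | $4\cdot\frac23$ |
| $\ge10$ | $\frac23\lfloor 2k/3\rfloor$ |

Each bound is at most $k-6$, so these faces end with nonnegative charge.

**Exceptional and guarded faces.** It remains to show that their total final charge exceeds $-12$. This is clear if there are no exceptional faces. Otherwise there are $n\in\{2,3\}$ of them, and they are pairwise adjacent.

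The ordinary neighbors of an exceptional face of length $k$ form a consecutive run of $k-n+1$ faces. Each end of the run is shared with another exceptional face. Call these $n$ shared faces *corners*. Each corner accounts for at least $-2$, either through its own charge if it is guarded, or through two payments of at most $2/3$ if it is free.

Consider an exceptional face together with its $k-n-1$ other ordinary neighbors. If $k=4$, it pays nothing, and the face and the guarded faces among these neighbors account for at least $-2-2(3-n)=2n-8$. If $k\ge5$, it makes no face guarded, and it accounts for at least
$$k-6-\tfrac23(k-n-1)>2n-8.$$
The total is therefore at least $n(2n-8)-2n=-12$.

Equality would require every exceptional face, and every ordinary neighbor of one, to have length 4. These ordinary neighbors would form a ring, so one of them would have two ordinary neighbors of length 4. This contradicts Lemma 9.

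The total charge thus exceeds $-12$, a contradiction. This proves the theorem. ∎
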